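\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\Fu}{\mathcal{F}_u}
\newcommand{\Pu}{\mathcal{P}_u}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Parabolic Springer Fibers and Domino Tableaux]{Components of Parabolic Springer Fibers and Domino Tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

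\begin{abstract}
In types $B$, $C$, and $D$, standard domino tableaux index orbital varieties and the components of Springer fibers. We extend this description from a Borel subgroup to a parabolic subgroup $P$, where the fibers need not have pure dimension. All components are determined for every nilpotent orbit when the general linear Levi factors of $P$ have size at most two, and for every $P$ when the orbit is spherical. The criterion is a maximality condition in the dominance order, with one explicit exception for orthogonal groups. The proof rests on a reduction to a single Levi factor that holds in every reductive group.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a complex vector space with a nondegenerate form satisfying $\la v,w\ra=\epsilon\la w,v\ra$, where $\epsilon=\pm1$. Let $G_\epsilon$ be its isometry group and $G$ the identity component. Fix a complete isotropic flag $F_1\subset\dots\subset F_n$ with stabilizer $B\subset G$, and let $\fn$ be the nilradical of the Lie algebra of $B$. The nilpotent $G_\epsilon$-orbits $\calO_\lambda$ are indexed by the {\it $\epsilon$-partitions}, those in which every part $r$ with $(-1)^r=\epsilon$ has even multiplicity. For $x\in\calO_\lambda$ and $u=\exp x$, the Springer fiber $\Fu$ is the fixed point set of $u$ on $G/B$. Modulo the centralizer of $u$, its components correspond to the components of $\calO_\lambda\cap\fn$, the {\it orbital varieties}. Building on \cite{Sp82} and \cite{vL}, Pietraho labelled both families by standard domino tableaux. See also \cite{McG} for orbital varieties.

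\begin{theorem*}[\cite{Pi}]
There is an explicit bijection $T\mapsto\calV_T$ from the set $SDT(\lambda)$ of standard domino tableaux of shape $\lambda$ onto $\Irr(\calO_\lambda\cap\fn)$.
\end{theorem*}

Our aim is to replace $B$ by a parabolic subgroup. Choose $0=a_0<a_1<\dots<a_\ell\le n$ and let $P$ be the stabilizer of $F_{a_1}\subset\dots\subset F_{a_\ell}$. Every parabolic subgroup is $G_\epsilon$-conjugate to one of these. Its Levi factor is
$$L=GL_{a_1-a_0}\times\dots\times GL_{a_\ell-a_{\ell-1}}\times G',$$
with $G'$ symplectic or special orthogonal. We study the fixed point set $\Pu$ of $u$ on $G/P$, together with $\calO_\lambda\cap\fp$. The latter is the union of the closed irreducible sets $P\cdot\calV_T$. These have different dimensions, and the problem is to decide which are maximal.

Write $\tau_T(a,b)$ and $\nu_T(a)$ for the Jordan types of a general element of $\calV_T$ on $F_b/F_a$ and on $F_a^\perp/F_a$. They can be computed from $T$ by known algorithms, recalled in Section \ref{sec:final}. Let $\cup$ denote union of parts, put $\tau^2=\tau\cup\tau$, and let $\le$ be the dominance order. With $(a,b)=(a_{i-1},a_i)$, we say that $T$ is
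\begin{itemize}
\item {\it saturated at $G'$} if no $\epsilon$-partition $\nu>\nu_T(a_\ell)$ satisfies $\nu\cup\tau_T(0,a_\ell)^2\le\lambda$;
\item {\it saturated at the $i$th general linear factor} if no partition $\tau>\tau_T(a,b)$ satisfies $\tau^2\cup\tau_T(0,a)^2\cup\nu_T(b)\le\lambda$;
\item {\it exceptional} at that factor if $\epsilon=1$, the part $1$ occurs exactly twice in $\tau_T(a,b)$ and in neither $\nu_T(a)$ nor $\nu_T(b)$, and the first two columns of $\lambda$ together contain as many squares as those of $\tau_T(a,b)^2\cup\tau_T(0,a)^2\cup\nu_T(b)$.
\end{itemize}
Several tableaux may give the same set $P\cdot\calV_T$. Definition \ref{def:standard} selects one for each such set and calls it {\it $P$-standard}. Let $SDT_P(\lambda)$ consist of the $P$-standard tableaux that are saturated at $G'$ and are saturated or exceptional at every general linear factor.

\begin{theorem}\label{thm:main}
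Suppose that $a_i-a_{i-1}\le2$ for all $i$, or that $\rank x^2\le1$. Then $T\mapsto P\cdot\calV_T$ is a bijection
$$SDT_P(\lambda)\longrightarrow\Irr(\calO_\lambda\cap\fp).$$
Projection to $G/P$ gives a bijection onto $\Irr(\Pu)$ from the set of components of $\Fu$ whose orbital varieties are labelled by $SDT_P(\lambda)$. A component of $\Pu$ with label $T$ has dimension $\frac12(\dim Z_G(x)-\dim Z_L(y))$, where $y\in\fl$ is the image of a general element of $\calV_T$.
\end{theorem}

For $P=B$ all the conditions are empty and $SDT_P(\lambda)=SDT(\lambda)$. The first hypothesis places no restriction on the orbit or on the size of $G'$. It covers all minimal parabolic subgroups and all varieties of flags $F_1\subset F_2\subset\dots\subset F_\ell$. The second places no restriction on $P$, and says that the orbit is spherical \cite{Pa}. Without either hypothesis we prove the following.

\begin{theorem}\label{thm:general}
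Let $P$ and $\lambda$ be arbitrary. If $T$ is saturated at every factor of $L$, then $P\cdot\calV_T$ is a component of $\calO_\lambda\cap\fp$. If $P\cdot\calV_T$ is a component, then $T$ is saturated at $G'$, and is saturated or exceptional at every factor $GL_2$.
\end{theorem}

This falls short of a classification for all pairs $(P,\lambda)$. We do not settle general linear factors of size at least three for non-spherical orbits. Example \ref{ex:fail} shows that Theorem \ref{thm:main} becomes false if its hypothesis is simply dropped.

The varieties $\Pu$ are also known as Steinberg varieties. Their cohomology was computed in \cite{BM}, and affine pavings in the classical types were constructed in \cite{Fr}. In type $A$, the components of largest dimension were counted in \cite{Sh} and \cite{St88}. The problem of finding the others is raised in \cite{PT}, and Grassmannians, hooks, and two-block nilpotents are treated in \cite{Di}. We know of no earlier classification of the smaller components in types $B$, $C$, and $D$.

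\section{Preliminaries}

We collect some facts about orbital varieties and about ranks of nilpotent operators.

\subsection{Parabolic Strata}

Here and in Section \ref{sec:reduction}, $G$ is any connected complex reductive group and $\calO$ is a nilpotent $G$-orbit. In the classical case $\calO_\lambda$ is a disjoint union of at most two of these, and we treat them separately. Subsets of $\calO$ are called closed if they are closed in $\calO$. For a set $J$ of simple roots, let $P_J\supset B$ be the standard parabolic subgroup, $L_J$ its Levi factor, and $x_J\in\fl_J$ the image of $x\in\fp_J$. A {\it line of type $\beta$} is a fiber of $G/B\to G/P_{\{\beta\}}$.

\begin{theorem}[\cite{Sp77}, \cite{Sp82}, \cite{St76}]\label{thm:known}
The variety $\calO\cap\fn$ has pure dimension $\frac12\dim\calO$, and its components correspond to the $Z_G(u)$-orbits on $\Irr(\Fu)$. Any two points of $\Fu$ are joined by a chain of lines of simple root types contained in $\Fu$.
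\end{theorem}

The set $\{g\in G\mid g^{-1}\cdot x\in\fp_J\}$ is a principal bundle over both $\calO\cap\fp_J$ and the fixed point set of $u$ on $G/P_J$. We use it to pass between these two varieties. The {\it $J$-type} of an orbital variety $\calV$ is the $L_J$-orbit $\calO'$ of $x_J$ for general $x\in\calV$. The set $P_J\cdot\calV$ is closed because $P_J/B$ is complete, and these sets cover $\calO\cap\fp_J$. The bound in the next lemma is well known; see \cite{BM}.

\begin{lemma}\label{lem:strata}
Let $\calO'$ be a nilpotent $L_J$-orbit. Put $d(\calO')=\frac12(\dim\calO+\dim\calO')$ and $X=\{x\in\calO\cap\fp_J\mid x_J\in\calO'\}$.
\begin{enumerate}
\item We have $\dim X\le d(\calO')$. The closures of the components of $X$ of dimension $d(\calO')$ are the sets $P_J\cdot\calV$ with $\calV$ of $J$-type $\calO'$.
\item Given such a closure $\overline Y$ and an orbital variety $\calV'\subset\calO'$, some $\calV$ with $P_J\cdot\calV=\overline Y$ dominates $\calV'$. It is unique if $\calV'$ corresponds to a single component of the Springer fiber for $L_J$.
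\end{enumerate}
\end{lemma}

\begin{proof}
Fix $y\in\calO'$ and let $Z=Z_{L_J}(y)$. A component $Y$ of $X$ is $P_J$-stable, so $Y=L_J\times^ZY_0$, and $Z$ permutes the components of $Y_0$ transitively. Let $Y_1$ be one of them. The set $Y\cap\fn$ is the inverse image of $\calO'\cap\fn$, so it has pure dimension $\dim Y-\frac12\dim\calO'$. The part over $\calV'$ is the image of $L'\times Y_1$, where $L'=\{l\mid l\cdot y\in\calV'\}$. Each of its components dominates $\calV'$ and has $L_J$-saturation $Y$. Comparison with $\dim(\calO\cap\fn)$ gives (1) and the existence in (2). Under the last hypothesis $L'$ is irreducible, which gives uniqueness.
\end{proof}

On $G/P_J$, the bound in (1) reads
\begin{equation}\label{eq:bound}
\dim\{gP_J\mid g^{-1}\cdot x\in X\}\le\tfrac12\bigl(\dim Z_G(x)-\dim Z_{L_J}(y)\bigr).
\end{equation}

In a classical group, every Springer fiber has a component that is stable under the whole centralizer. This is clear for $GL$. For $Sp$ and $SO$ it is part of the description of stabilizers in \cite[Section 2.1]{Ho}.

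\begin{definition}\label{def:standard}
Let $P$ and $L$ be as in the introduction. For each nilpotent $L$-orbit $\calO'$, fix the orbital variety $\calV'\subset\calO'$ of one such component. A tableau $T$ is {\it $P$-standard} if the image of $\calV_T$ in $\fl$ has the same closure as one of the chosen $\calV'$.
\end{definition}

\subsection{Modules and Ranks}

A {\it module} is a finite dimensional vector space $X$ with a nilpotent operator $x$. Its {\it type} is the Jordan type of $x$, and $N_r$ is the module of type $[r]$. Let $\rho_r(X)$ be the rank of $x^r$ and $m_r(X)$ the number of Jordan blocks of size $r$. We use the same notation for partitions. Then
\begin{equation}\label{eq:mult}
m_r=\rho_{r-1}-2\rho_r+\rho_{r+1}\qquad(r\ge1).
\end{equation}
For partitions of equal size, $\mu\le\lambda$ iff $\rho_r(\mu)\le\rho_r(\lambda)$ for all $r$. Ranks are lower semicontinuous in families, and $\rho_r(X)\ge\rho_r(X')+\rho_r(X/X')$ for a submodule $X'$.

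An {\it $\epsilon$-module} is a module $V$ with a nondegenerate $\epsilon$-symmetric form for which $x$ is skew. The formula $\omega_r(x^rv,x^rw)=\la v,x^rw\ra$ defines a nondegenerate form on $x^rV$. It is symmetric if $(-1)^r=\epsilon$ and alternating otherwise, and we call $r\ge0$ {\it symmetric} or {\it alternating} accordingly. A partition is an $\epsilon$-partition iff $\rho_r$ is even for all alternating $r$.

Let $F\subset V$ be an isotropic submodule and put $M_r=F\cap x^rV$. The $\omega_r$-orthogonal of $M_r$ is $x^rF^\perp$. So the radical of $M_r$ is $F\cap x^rF^\perp$, which contains $x^rF$, and
\begin{equation}\label{eq:rank}
\rho_r(F^\perp/F)=\rho_r(V)-\dim M_r-\dim\rad M_r\le\rho_r(V)-2\rho_r(F).
\end{equation}

Finally, put $\epsilon_j=(-1)^{j-1}\epsilon$. For a finitely supported sequence $\delta=(\delta_r)_{r\ge0}$, set
$$z(\delta)=\tfrac12\sum_{j\ge1}c_j(c_j-\epsilon_j),\qquad c_j=\delta_{j-1}-\delta_j.$$
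If $\delta$ is the rank sequence of an $\epsilon$-partition $\lambda$, we write $z(\lambda)$. In that case $c_j$ is the column length $\lambda^*_j$ and $z(\lambda)$ is the dimension of the centralizer. It decreases strictly with the dominance order \cite[Chapter 6]{CM}.

\section{Reduction to One Levi Factor}\label{sec:reduction}

Let $J\subset I$ be sets of simple roots with $I\setminus J$ orthogonal to $J$. Then $[\fl_J,\fl_J]$ is a direct factor of $\fl_I$. Hence $x_J$ makes sense for every nilpotent $x\in\fp_I$, and its $L_J$-orbit is constant on $P_I\cdot x$.

\begin{definition}
An element $x\in\calO\cap\fp_I$ is {\it $J$-stationary in $\fp_I$} if the orbit of $y_J$ is constant for $y$ in a neighborhood of $x$ in $\calO\cap\fp_I$.
\end{definition}

The next result shows that the choice of $I$ does not matter. Its proof adapts the use of lines in Spaltenstein's proof of equidimensionality \cite{Sp77}.

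\begin{proposition}\label{prop:commute}
An element $x\in\calO\cap\fp_J$ is $J$-stationary in $\fp_J$ iff it is $J$-stationary in $\fp_I$.
\end{proposition}

\begin{proof}
Fix a nilpotent $L_J$-orbit $\calO'$, and let $Y$ be the union of the sets $P_J\cdot\calV$ with $\calV$ of $J$-type $\calO'$. It is closed of pure dimension $d=d(\calO')$. We claim that
\begin{equation}\label{eq:sat}
(P_I\cdot Y)\cap\fp_J=Y.
\end{equation}

First let $I=J\cup\{\beta\}$, so that $P_I/P_J=\mathbb{P}^1$ and $\fp_J$ is a hyperplane in $\fp_I$. For a component $Y_1$ of $Y$, the closed irreducible set $P_I\cdot Y_1$ either equals $Y_1$ or has dimension $d+1$. In both cases, every component $Y_2$ of its intersection with $\fp_J$ has dimension at least $d$. All $y\in Y_2$ have $y_J\in\overline{\calO'}$. By Lemma \ref{lem:strata}, the strata over smaller orbits have dimension less than $d$. So $y_J\in\calO'$ for general $y\in Y_2$, and the same lemma shows that $Y_2$ is a component of $Y$.

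For general $I$, take $y\in(P_I\cdot Y)\cap\fp_J$. The variety $\{gP_J\in P_I/P_J\mid g^{-1}\cdot y\in\fp_J\}$ is a Springer fiber for the root system of $I\setminus J$. The condition $g^{-1}\cdot y\in Y$ holds at one of its points, and by the first case it propagates along lines of simple root types. By Theorem \ref{thm:known} it holds everywhere, in particular at $g=1$. This proves \eqref{eq:sat}.

Now suppose that $x$ is not $J$-stationary in $\fp_I$. An orbit is open in its closure, so $x$ lies on a component $P_I\cdot\calV$ of $\calO\cap\fp_I$ for which the $J$-type $\calO'$ of $\calV$ does not contain $x_J$. By \eqref{eq:sat}, $x\in Y$. Thus $x$ is a limit of points $y\in\calO\cap\fp_J$ with $y_J\in\calO'$, and it is not $J$-stationary in $\fp_J$. The converse is immediate.
\end{proof}

\begin{theorem}\label{thm:reduction}
Let $J$ be the disjoint union of mutually orthogonal sets $J_i$. For each $i$, choose $I_i\supset J$ with $I_i\setminus J_i$ orthogonal to $J_i$. Then $P_J\cdot\calV$ is a component of $\calO\cap\fp_J$ iff, for every $i$, a general $x\in\calV$ is $J_i$-stationary in $\fp_{I_i}$.
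\end{theorem}

\begin{proof}
If $P_J\cdot\calV$ is a component, then a general $x\in\calV$ lies on no other component, so it is $J$-stationary in $\fp_J$. Conversely, if $x$ is $J$-stationary in $\fp_J$, then Lemma \ref{lem:strata} bounds the dimension of $\calO\cap\fp_J$ at $x$ by $\dim P_J\cdot\calV$, so this set is a component. Being $J$-stationary in $\fp_J$ means being $J_i$-stationary in $\fp_J$ for all $i$. Apply Proposition \ref{prop:commute} to $J_i\subset J$ and to $J_i\subset I_i$.
\end{proof}

We return to the classical groups and fix an $\epsilon$-module $V$. Consider the variety of flags of isotropic submodules of given dimensions. We call a subquotient of a flag {\it stationary} if its type is constant near that flag. Since the strata are constructible, it does not matter whether we use the Zariski or the classical topology. For the subquotients on which the Levi factors act, this agrees with the definition above, because distinct orbits of the same Jordan type are incomparable.

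By Theorem \ref{thm:reduction}, two problems remain. For $G'$, we must decide when $F^\perp/F$ is stationary for a single isotropic submodule $F$. For a general linear factor, we must decide when $F''/F'$ is stationary for a pair $F'\subset F''$.

\section{The Symplectic or Orthogonal Factor}

\subsection{The Criterion}

For an isotropic submodule $F\subset V$, put $\delta_r=\rho_r(V)-2\rho_r(F)$.

\begin{theorem}\label{thm:middle}
Let $\lambda$, $\phi$, and $\nu$ be the types of $V$, $F$, and $F^\perp/F$. Then $F^\perp/F$ is stationary iff no $\epsilon$-partition $\nu^+>\nu$ satisfies $\nu^+\cup\phi^2\le\lambda$.
\end{theorem}

The proof lowers the sequence $\delta$ until a count of equations applies. The lowering step is the following lemma, which is proved in the next subsection.

\begin{lemma}\label{lem:lower}
Suppose that $2m_r(F)>m_r(V)$. There are an $\epsilon$-module $\tilde V$ and an isotropic submodule $\tilde F\subset\tilde V$, with associated sequence $\tilde\delta$, such that
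\begin{enumerate}
\item $\tilde F^\perp/\tilde F\cong F^\perp/F$;
\item $\tilde\delta_j=\delta_j$ for $j\ne r$, and $\tilde\delta_r$ is $\delta_r-1$ or $\delta_r-2$;
\item if $F^\perp/F$ is stationary, then so is $\tilde F^\perp/\tilde F$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:middle}]
Near $F$, the types $\phi_1$ and $\nu_1$ satisfy $\phi_1\ge\phi$, $\nu_1\ge\nu$, and $\nu_1\cup\phi_1^2\le\lambda$. So $\nu_1=\nu$ if no $\nu^+$ exists.

Suppose that $\nu^+$ exists, and put $t_r=\delta_r-\rho_r(\nu^+)\ge0$. Then $t_0=0$, and $t_r$ is even for alternating $r$. We show by induction on $\sum t_r$ that $F^\perp/F$ is not stationary. Put
\begin{equation}\label{eq:mu}
\mu_r=m_r(V)-2m_r(F)=m_r(\nu^+)+t_{r-1}+t_{r+1}-2t_r.
\end{equation}
This is the second difference of $\delta$ at $r$. Let $R=\{r\ge1\mid\mu_r<0\}$. If $t_r\ge2$ for some $r\in R$, then Lemma \ref{lem:lower} and the inductive hypothesis finish the proof.

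Otherwise \eqref{eq:mu} gives $t_r=1$ for all $r\in R$. Such an $r$ is symmetric, so $m_r(\nu^+)$ and $t_{r\pm1}$ are even. By \eqref{eq:mu} they vanish, and $\mu_r=-2$. Let $\delta'$ be obtained from $\delta$ by subtracting $1$ at each $r\in R$. Then $\delta'_j\ge\rho_j(\nu^+)$ for all $j$. The second difference of $\delta'$ is zero on $R$. At a neighbor $j$ of $R$ it is at least $m_j(\nu^+)$, since $t_j=0$. Elsewhere it is $\mu_j\ge0$. Hence $\delta'$ is the rank sequence of an $\epsilon$-partition $\nu'\ge\nu^+$.

For $r\in R$, columns $r$ and $r+1$ of $\nu'$ have a common length $c$, while the corresponding differences of $\delta$ are $c-1$ and $c+1$. Since $\epsilon_r=-1$ and $\epsilon_{r+1}=1$, both pairs contribute $c^2$ to $z$. Therefore
$$z(\delta)=z(\nu')<z(\nu).$$

Let $W$ be the variety of injective module maps $F\to V$ with isotropic image. The space of all module maps has dimension $\sum\lambda_j^*\phi_j^*$. The pulled-back form lies in the space of $\epsilon$-symmetric forms on $F$ for which $x$ is skew. This space has dimension $\frac12\sum\phi_j^*(\phi_j^*+\epsilon_j)$: a block $N_r$ contributes $\sum_{j\le r}\frac12(1+\epsilon_j)$, and a pair of blocks $N_r,N_s$ contributes $\min(r,s)$. Thus every component of $W$ has dimension at least
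$$\sum\lambda_j^*\phi_j^*-\tfrac12\sum\phi_j^*(\phi_j^*+\epsilon_j)=\tfrac12\Bigl(z(\lambda)-z(\delta)+\sum(\phi_j^*)^2\Bigr).$$
The automorphism group of $F$ has dimension $\sum(\phi_j^*)^2$. So by \eqref{eq:bound}, the maps whose image $F_1$ has $F_1^\perp/F_1$ of type $\nu$ form a set of dimension at most
$$\tfrac12\Bigl(z(\lambda)-z(\nu)+\sum(\phi_j^*)^2\Bigr).$$
This set is therefore nowhere dense in $W$, and $F^\perp/F$ is not stationary.
\end{proof}

\subsection{Lowering a Rank}

The construction uses the almost split sequence $0\to N_r\to N_{r+1}\oplus N_{r-1}\to N_r\to0$ of Auslander--Reiten theory.

\begin{proof}[Proof of Lemma \ref{lem:lower}]
For a module $X$, the space $S(X)=(\ker x\cap x^{r-1}X)/(\ker x\cap x^rX)$ has dimension $m_r(X)$. The form $\omega_{r-1}$ induces a nondegenerate form on $S(V)$, and the image of $S(F)$ is isotropic. So $S(F)\to S(V)$ has a kernel. This gives a decomposition $F=F_0\oplus\C[x]f$ with $\C[x]f\cong N_r$, and a vector $v\in V$ with $x^{r-1}f=x^rv$. Write
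$$f=xv+w,\qquad x^{r+1}v=0,\qquad x^{r-1}w=0,\qquad \kappa=\la v,x^rv\ra.$$
We will use that $\rho_j(N_{r+1})+\rho_j(N_{r-1})-2\rho_j(N_r)$ is $1$ for $j=r$ and $0$ otherwise.

\smallskip
Case $(i)$: $\kappa\ne0$. Then $A=\C[x]v\cong N_{r+1}$ is nondegenerate. Write $f=f_1+f_2$ with $f_1\in A$ and $f_2\in A^\perp$. We have $f_1\equiv xv$ modulo $x^2A$, and $x^{r-1}f_2=0$. If $r\ge2$, the relation $\la f,x^{r-2}f\ra=0$ gives $\la f_2,x^{r-2}f_2\ra=\kappa$. Hence $E=A\oplus\C[x]f_2\cong N_{r+1}\oplus N_{r-1}$ is nondegenerate, and $\C[x]f$ is Lagrangian in $E$. It follows that $F=\C[x]f\oplus(F\cap E^\perp)$. Take $\tilde V=E^\perp$ and $\tilde F=F\cap E^\perp$. Then $\tilde\delta_r=\delta_r-1$, and the map $\tilde F_1\mapsto\C[x]f\oplus\tilde F_1$ gives (1) and (3).

\smallskip
Case $(ii)$: $\kappa=0$. Let $\tilde F=F_0\oplus N_{r+1}\oplus N_{r-1}$, with generators $\tilde v$ and $\tilde w$ for the last two summands. Embed $F$ in $\tilde F$ by $f\mapsto x\tilde v+\tilde w$. The quotient $H=\tilde F/F$ is isomorphic to $N_r$ and is generated by the image of $\tilde v$. Let $p:\tilde F\to H$ be the projection. The inclusion $F\subset V$ extends to a module map $\iota:\tilde F\to V$ with $\iota\tilde v=v$ and $\iota\tilde w=w$. Let $\tilde V=V\oplus H\oplus H^*$, with the hy\-per\-bolic $\epsilon$-module structure on $H\oplus H^*$.

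We seek a module map $\psi:\tilde F\to H^*$ such that $(\iota,p,\psi)$ has isotropic image. Since $F$ is isotropic, the rule $\psi_0(y)(py')=\la y,\iota y'\ra$ defines a module map $\psi_0:F\to H^*$. The condition $\kappa=0$ says that $x^{r-1}\psi_0(f)=0$, so $\psi_0(f)\in xH^*$. Hence $\psi_0$ extends to a module map $\psi_1$ on $\tilde F$ with $\psi_1(\tilde w)=0$. The $\epsilon$-symmetric form
$$\la\iota y,\iota y'\ra-\psi_1(y)(py')-\epsilon\psi_1(y')(py)$$
vanishes when either argument lies in $F$. It therefore equals $\psi_2(y)(py')$ for a module map $\psi_2$. Then $\psi=-\psi_1-\frac12\psi_2$ has the required property.

The map $(\iota,p,\psi)$ is injective, and we identify $\tilde F$ with its image. We have $\tilde\delta_r=\delta_r-2$. Any isotropic submodule $\tilde F_1$ near $\tilde F$ projects onto $H$, so $\tilde F_1^\perp\cap H^*=0$. Let $F_1$ be the projection to $V$ of $\tilde F_1\cap(V\oplus H^*)$. It is an isotropic submodule that depends continuously on $\tilde F_1$, and it equals $F$ when $\tilde F_1=\tilde F$. Moreover,
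$$F_1^\perp/F_1\cong\bigl(\tilde F_1^\perp\cap(V\oplus H^*)\bigr)\big/\bigl(\tilde F_1\cap(V\oplus H^*)\bigr)\cong\tilde F_1^\perp/\tilde F_1.$$
This gives (1) and (3).
\end{proof}

\section{The General Linear Factors}

For isotropic submodules $F'\subset F''$ of $V$, put $K=F''/F'$, $V'=F'^\perp/F'$, $V''=F''^\perp/F''$, and
$$D_r=\rho_r(V)-2\rho_r(F')-2\rho_r(K)-\rho_r(V'')\ge0.$$
As in the introduction, the flag is {\it saturated} if no partition $\tau$ larger than the type of $K$ has $2\rho_r(\tau)\le2\rho_r(K)+D_r$ for all $r$. It is {\it exceptional} if
$$\epsilon=1,\qquad m_1(K)=2,\qquad m_1(V')=m_1(V'')=0,\qquad D_2=0.$$
We call the flag {\it generic} if the type of $V'$ is constant among nearby flags with the same types of $F'$, $K$, and $V''$. By Lemma \ref{lem:strata}(1), the flags arising from a general point of an orbital variety are generic.

\begin{lemma}\label{lem:easy}
If the flag is saturated, then $K$ is stationary.
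\end{lemma}

\begin{proof}
Near the flag, the ranks of $F'$, $K$, and $V''$ cannot decrease, and the numbers $D_r$ remain nonnegative.
\end{proof}

\begin{lemma}\label{lem:split}
Suppose that $K$ is stationary, $m_1(K)\ge2$, and either $xK=0$ or $x^2F''=0$. Then $\rho_1(F'')=\rho_1(F')+\rho_1(K)$.
\end{lemma}

\begin{proof}
Let $N$ be the dual module of $F''$, so that $K^*\subset N$ and $\rho_1(F')=\rho_1(N)-\dim(K^*\cap xN)$. If the equality fails, there is $y\in N$ with $xy\in K^*\setminus xK^*$. Since $x^2y=0$, we can write $K^*=\C xy\oplus\C k\oplus K_2$ as a module. Replacing $k$ by $k+sy$ gives nearby submodules of $N$ of larger rank. Their annihilators in $F''$ contradict stationarity.
\end{proof}

\subsection{Factors of Size Two}

When $\dim K=2$, the flag is saturated iff $xK\ne0$ or $D_1\le1$.

\begin{lemma}\label{lem:exc}
If $\dim K=2$ and the flag is exceptional, then $K$ is stationary.
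\end{lemma}

\begin{proof}
Since $D_2=0$, we have $\rho_2(V'')=\rho_2(V')=\rho_2(V)-2\rho_2(F')$. By \eqref{eq:mult}, $\rho_1(V')=\rho_1(V'')+2$. As $m_1(V')=0$, the plane $K$ lies in $xV'$, and \eqref{eq:rank} shows that $\omega_1$ is nondegenerate on $K$.

Near the flag, $\rho_2(V')$ is constant by \eqref{eq:rank}. Then $\rho_1(V')$ is constant as well, since $m_1(V')$ cannot become negative. So the kernels of $x$ and $x^2$ on $V'$ form vector bundles, $\ker x$ is isotropic, and $x:\ker x^2\to\ker x$ is onto. Choose a local linear section $\sigma$ of this map and a Hermitian metric.

Suppose that our flag is a limit of flags with $xK_j\ne0$. Take a unit vector $v_j\in K_j$ perpendicular to $xK_j$ in the Hermitian metric, and put $w_j=xv_j$. Then $w_j\to0$. After passing to a subsequence, $v_j\to k$ and $w_j/|w_j|\to k'$, where $k,k'$ is a basis of $K$. Both $v_j$ and $v_j-\sigma w_j\in\ker x$ are isotropic, so
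$$2\la v_j,\sigma w_j\ra=\la\sigma w_j,\sigma w_j\ra.$$
Divide by $|w_j|$ and take the limit. We get $\omega_1(k',k)=\la\sigma k',k\ra=0$. Since $\omega_1$ is alternating, this is a contradiction.
\end{proof}

\begin{theorem}\label{thm:two}
For a generic flag with $\dim K=2$, the module $K$ is stationary iff the flag is saturated or exceptional.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:easy} and \ref{lem:exc}, we may assume that $K$ is stationary, $xK=0$, and $D_1\ge2$. We must show that the flag is exceptional. By Lemma \ref{lem:split}, $xF''=xF'$. So $K$ lifts to a plane in $\ker x$ that is complementary to $F'$ in $F''$.

\smallskip
Step 1. We show that $\rho_1(V')\ge\rho_1(V'')+2$. Consider the Grassmannian of subspaces $F_1'$ of codimension two in $F''$ that contain $xF''$. They are submodules, and those near $F'$ are isomorphic to $F'$. By genericity, the function $\rho_1(F_1'^\perp/F_1')$ is constant near $F'$. It therefore attains its maximum at $F'$.

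This function is the rank of the form $\beta(v,w)=\la v,xw\ra$ on $F_1'^\perp$. The space $F_1'^\perp$ runs over all subspaces of $A=(xF'')^\perp$ that contain $F''^\perp$ with codimension two. The rank of $\beta$ is $\rho_1(V'')$ on $F''^\perp$. On $A$ it is $\rho_1(V)-2\rho_1(F'')=\rho_1(V'')+D_1$. Choose a maximal nondegenerate subspace of $F''^\perp$. Its $\beta$-orthogonal in $A$ has rank $D_1\ge2$, so it contains a nondegenerate plane. Adding this plane to $F''^\perp$ raises the rank by at least two, as required.

\smallskip
Step 2. We show that $\epsilon=1$, that $m_1(V')=0$, and that $\omega_1$ is nondegenerate on $K$. In this step we fix $F'$ and work in $V'$. Put $M=K\cap xV'$. By Step 1 and \eqref{eq:rank}, $\dim M+\dim\rad M\ge2$.

If $\epsilon=-1$, then $M$ contains a nonzero $\omega_1$-isotropic vector $xy$. Complete it to a basis $xy,k$ of $K$. For $s\neq0$, the span of $xy$ and $k+sy$ is an isotropic submodule of type $[2]$. This contradicts stationarity, so $\epsilon=1$.

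Now take any $y$ with $0\ne xy\in K$, and complete $xy$ to a basis $xy,k$ as before. Let $q$ be the quadratic form of $V'$ restricted to $\ker x\oplus\C y$. Any zero of $q$ outside $\ker x$ spans, together with $xy$, an isotropic submodule of type $[2]$. So all zeros of $q$ near $k$ lie in the hyperplane $\ker x$. Since $q(k)=0$, the form $q$ vanishes on this hyperplane. Thus $\ker x\subset xV'$, that is, $m_1(V')=0$. For $w\in\ker x$ we have
$$q(w+sy)=s\bigl(2\la y,w\ra+s\la y,y\ra\bigr).$$
Suppose that $\omega_1$ vanishes on $K$. Then the second factor vanishes at $k$, so it must be a nonzero multiple of $s$. Hence $\la y,y\ra\ne0$ whenever $0\ne xy\in K$. This is impossible, because a plane that maps isomorphically onto $K$ contains an isotropic vector.

It follows that $K$ lies in a nondegenerate submodule $E\subset V'$ of type $[2,2]$, and $V''\cong E^\perp$. In particular, $m_1(V'')=0$ and $\rho_2(V'')=\rho_2(V')$. It remains to prove that $D_2=\rho_2(V)-2\rho_2(F')-\rho_2(V')$ is zero.

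\smallskip
Step 3. Let $U$ be the kernel of $x$ on $V'$. Every plane in $U$ is isotropic, and stationarity is an open condition. By Lemma \ref{lem:split}, applied to the planes near $K$, every vector of $U$ lifts to $\ker x\cap F'^\perp$. We can therefore define a linear map
$$\partial:U\to F'/x^2F',\qquad \partial(xe+F')=x^2e\quad(e\in F'^\perp,\ x^2e\in F').$$
Suppose that $D_2>0$. Genericity is no longer needed, so we may move $K$ slightly inside $U$. We reduce to one of two cases.

(a) $\partial=0$. Then $F'\cap x^2F'^\perp=x^2F'$. By \eqref{eq:rank}, the symmetric form $\omega_2$ is nonzero on $F'\cap x^2V$. Choose $v\in V$ with $x^2v\in F'$ and $\la v,x^2v\ra\ne0$.

(b) $\partial|_K$ has rank one. To reach this case when $\partial\ne0$, first move $K$ so that $\partial|_K\ne0$. Then replace $V$ by $F_0^\perp/F_0$ for a submodule $F_0\subset F'$. This changes neither $V'$ nor $K$, and $K$ remains stationary. As $F_0$ runs through a composition series of $F'$, the rank of $\partial|_K$ falls to zero in steps of at most one, so some choice gives rank one.

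In both cases, choose $e,e'\in F'^\perp$ such that $xe,xe'$ give a basis of $K$ and $x^2e=0$. In case (a), also arrange that $x^2e'=0$. Put $k=xe$, and let $k'\in\ker x$ be congruent to $xe'$ modulo $F'$. Normalize so that $\la e,k'\ra=1$. After adding a multiple of $k'$ to $e$, we have $\la e,e\ra=0$. In case (b) we have $x^2e'\notin x^2F'$, and we choose $v\in(x^2F')^\perp$ with $\la v,x^2e'\ra\ne0$. Set
$$\theta=\la v,x^2e'\ra,\qquad c=\la v,x^2v\ra.$$
In both cases $x^2v\in F'^\perp$. Adding multiples of $e'$ and $k'$ to $v$, we may assume that $v$ is orthogonal to $e$ and $k$. This preserves the conditions imposed on $v$.

\smallskip
Step 4. We deform the flag by Eichler transformations. Write $(p\wedge p')(w)=\la p',w\ra p-\la p,w\ra p'$, and let $\xi=e\wedge xv-k\wedge v$. Then
$$[x,\xi]=e\wedge x^2v,\qquad \xi e=\xi k=0,\qquad \xi(x^2v)=-ck.$$
Consequently,
$$x_s:=\exp(-s\xi)\,x\exp(s\xi)=x+s\,e\wedge x^2v+\tfrac12s^2c\;e\wedge k.$$
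This operator agrees with $x$ on $F'$, so it acts on $V'$. From now on we compute in $V'$.

The vector $x^2v$ is orthogonal to $U$, because $U$ lifts to $\ker x$. So it equals $xy$ for some $y\in V'$. We may assume that $\la y,e\ra=0$, and in case (a) we take $y=0$. Then $\la y,k\ra=0$ and $\la y,k'\ra=-\theta$, and
$$x_sk=0,\qquad x_se=k,\qquad x_sy=xy,\qquad x_sk'=-s\,xy-\tfrac12s^2c\,k.$$
Put $k_s=k'+sy+\bigl(s\theta-\tfrac12s^2\la y,y\ra\bigr)e$. The plane $K_s$ spanned by $k$ and $k_s$ is isotropic, and
$$x_sk_s=\bigl(s\theta-\tfrac12s^2(\la y,y\ra+c)\bigr)k.$$
The coefficient is nonzero for small $s\ne0$. Indeed, $\theta\ne0$ in case (b), while $\theta=0$, $y=0$, and $c\ne0$ in case (a). Apply $\exp(s\xi)$ to $F'$ and to the inverse image of $K_s$. We obtain $x$-stable flags that tend to ours and whose subquotient has type $[2]$. This contradiction shows that $D_2=0$.
\end{proof}

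\subsection{Spherical Orbits}

For these orbits, a factor of any size can be compared with one of size two.

\begin{theorem}\label{thm:spherical}
Suppose that $\rho_2(V)\le1$, and let $F'\subset F''$ be the flag $F_a\subset F_b$ for a general point $x$ of an orbital variety $\calV$. Then $K$ is stationary iff the flag is saturated or exceptional.
\end{theorem}

\begin{proof}
By \eqref{eq:rank}, $x^2$ vanishes on every isotropic submodule. So $K$ has type $[2^g,1^h]$, and the flag is saturated iff $h\le1$ or $D_1\le1$.

Suppose that the flag is exceptional. Then $h=2$ and $\rho_2(V'')=\rho_2(V')=\rho_2(V)$. Choose $K_0\subset K$ of type $[2^g]$. We claim that $K_0\cap xV'=xK_0$. Otherwise $K$ contains a nonzero vector of $x^2V'$, which forces $\rho_2(V'')=0<\rho_2(V')$. By \eqref{eq:rank} and \eqref{eq:mult}, the claim gives $m_1(K_0^\perp/K_0)=0$. So replacing $F'$ by the inverse image of $K_0$ gives an exceptional flag with a two-dimensional subquotient. For flags near ours, perturbing the generators of $K_0$ gives a nearby submodule of type $[2^g]$. It is a direct summand, since $x^2=0$ on the subquotient. By Lemma \ref{lem:exc}, the quotient by it has type $[1,1]$. Hence $K$ is stationary.

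Conversely, suppose that $K$ is stationary, $h\ge2$, and $D_1\ge2$. Let $J$ be the set of simple roots of $GL(K)$. By Lemma \ref{lem:strata}(2), we may change $\calV$, without changing $P_J\cdot\calV$, so that $x$ has rank $g$ on $F_{a+2g}/F_a$. This does not alter the types of $F'$, $K$, $V'$, or $V''$.

Let $a+2g\le j\le b-2$. Near $x$, the rank on $K$ stays equal to $g$, and all of it is accounted for by $F_{a+2g}/F_a$. So $F_{j+2}/F_j$ keeps the type $[1,1]$ as long as the other members of the complete flag are preserved. By Proposition \ref{prop:commute}, it is stationary for the generic flag $F_j\subset F_{j+2}$. By Lemma \ref{lem:split}, $\rho_1(F_j)=\rho_1(F')+g$.

Write $V_j=F_j^\perp/F_j$. For $j=b-2$, the flag $F_j\subset F_{j+2}$ has the same $D_1$ and $D_2$ as ours, so it is exceptional by Theorem \ref{thm:two}. Thus $\epsilon=1$, $D_2=0$, and $m_1(V'')=m_1(V_{b-2})=0$. In particular, $\rho_2(V_j)$ is the same for all $j\le b$.

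Suppose that $h\ge3$. By \eqref{eq:mult},
$$m_1(V_{b-1})=2-2\bigl(\rho_1(V_{b-1})-\rho_1(V'')\bigr).$$
Both ranks are even, so they are equal and $m_1(V_{b-1})=2$. The flag $F_{b-3}\subset F_{b-1}$ then has the same $D_1$ as ours and is not exceptional. This contradicts Theorem \ref{thm:two}. So $h=2$. Finally, $\rho_1(V')\ge\rho_1(V_{b-2})+2g$ by \eqref{eq:rank}, so $m_1(V')\le m_1(V_{b-2})=0$. The flag is exceptional.
\end{proof}

\section{Parameterization by Domino Tableaux}\label{sec:final}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:general}]
Apply Theorem \ref{thm:reduction} to the factors of $L$. For $G'$, take $P_{I_i}$ to be the stabilizer of $F_{a_\ell}$. For a general linear factor, take the stabilizer of $F_{a_{i-1}}\subset F_{a_i}$. Theorem \ref{thm:general} now follows from Theorem \ref{thm:middle}, Lemma \ref{lem:easy}, and Theorem \ref{thm:two}. Together with Theorem \ref{thm:spherical}, these results also determine, under either hypothesis of Theorem \ref{thm:main}, exactly when $P\cdot\calV_T$ is a component. By Lemma \ref{lem:strata}(2), each such set arises from exactly one $P$-standard tableau.

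The image of a component of $\Fu$ is a component of $\Pu$ iff the corresponding set $P\cdot\calV_T$ is a component of $\calO_\lambda\cap\fp$. The proof of Lemma \ref{lem:strata}(2) applies unchanged to each component of the inverse image of $Y$ under $g\mapsto g^{-1}\cdot x$. It shows that each component of $\Pu$ is the image of exactly one component of $\Fu$ with a $P$-standard label. The dimension formula is the case of equality in \eqref{eq:bound}.
\end{proof}

We recall how the data in the theorems are obtained from $T$; this is not used in the proofs. In \cite{Pi}, the tableau $T$ is matched with a signed admissible tableau. The squares of that tableau with labels at most $n-a$ have shape $\nu_T(a)$. The algorithm of \cite{vL} gives the relative position $w$ of two general flags in a corresponding component of $\Fu$, and $\calV_T$ has the same closure as $B\cdot(\fn\cap w\fn)$ by \cite{St76}. The projection of $\fn\cap w\fn$ to a standard Levi subalgebra has the same form, for the Levi part of $w$. This identifies the projection of $\calV_T$. On a general linear factor, its Jordan type is given by the Robinson--Schensted algorithm \cite{St88}.

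\begin{example}
Let $G=Sp_6$, $\lambda=[2^2,1^2]$, and $(a_1,a_2)=(1,2)$. There are three domino tableaux. Their pairs $(\tau_T(0,2),\nu_T(2))$ are
$$([1^2],[2]),\qquad([1^2],[1^2]),\qquad([2],[1^2]).$$
The second is not saturated at $G'=Sp_2$, since $[2,1^4]\le\lambda$. The third is saturated, since $[2^3]\not\le\lambda$. Thus $\calO_\lambda\cap\fp$ has two components. The first gives a four-dimensional component of $\Pu$. The other gives two copies of $\mathbb{P}^3$, in which $F_1$ is one of the two $\omega_1$-isotropic lines of $xV$.
\end{example}

\begin{example}
Let $G=SO_7$ and $\lambda=[3,2^2]$, and let $P$ be the stabilizer of $F_2$. The three tableaux have pairs $(\tau_T(0,2),\nu_T(2))$ equal to
$$([2],[3]),\qquad([1^2],[3]),\qquad([1^2],[1^3]).$$
The first is saturated at both factors, and the third is not saturated at $G'$. The second is not saturated at $GL_2$, but it is exceptional. So $\Pu$ has two components, of dimensions $3$ and $2$. The smaller one consists of the planes in $\ker x$.
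\end{example}

The last example shows that larger general linear factors bring further exceptions, even in type $C$.

\begin{example}\label{ex:fail}
Let $G=Sp_8$ and $\lambda=[3^2,1^2]$, and let $P$ be the stabilizer of a Lagrangian. The space $\ker x^2/x^2V$ is symplectic of dimension four. Choose a Lagrangian in it that is transverse to $\ker x/x^2V$, and let $K\subset V$ be its inverse image. Then $K$ has type $[2^2]$ and $xK=x^2V$.

Every Lagrangian submodule $K_1$ near $K$ has $\rho_1(K_1)=2$, by \eqref{eq:rank}. So $xK_1$ is an isotropic submodule of $(xV,\omega_1)$ close to $x^2V$. This is an orthogonal module of type $[2^2]$, in which the flag $0\subset x^2V$ is exceptional. By Lemma \ref{lem:exc}, $x^2K_1=0$. Hence $\Pu$ has a component whose general member has type $[2^2]$. Its tableau is not saturated, since $[3,1]^2=\lambda$, and it is not exceptional.
\end{example}

\end{document}
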